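\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\fb}{\mathcal{F}_b}
\newcommand{\ve}{\varepsilon}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\clink}{c_k^{\operatorname{link}}}

\title{Torus knot filtered embedded contact homology\\ without curve counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

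\begin{abstract}
We give a short proof of Nelson and Weiler's computation of the knot filtered embedded contact homology of the positive torus knot $T(p,q)$ in the tight three-sphere, with rotation number $pq$ or $pq+\delta$. No holomorphic curves are constructed or counted. Comparison with an irrational ellipsoid bounds the homology of a model complex, and a dimension count then forces the complex to split into two-term pieces on which the knot filtration is constant. The proof applies to every irrational $\delta>0$ and every filtration level below $pq\lceil 1/\delta\rceil$. We also find the asymptotics of the linking spectrum of $T(p,q)$, and use them to sharpen Nelson and Weiler's action-linking bound.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we reprove the main theorem of Nelson and Weiler \cite{NW2}, which computes the knot filtered embedded contact homology (ECH) of the standard transverse positive torus knots in $(S^3,\xi_{std})$.

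Hutchings defined the knot filtration in \cite{HuMAC}, and computed it for the unknot by means of irrational ellipsoids. Nelson and Weiler extended the definition to rational rotation numbers and treated $T(2,q)$ in \cite{NW1}. In both cases there is a model contact form whose differential vanishes for index reasons. For general $T(p,q)$ the natural model has a nonzero differential, which is determined in \cite{NW2} by counting holomorphic cylinders. That count uses a nongeneric almost complex structure, the $J_0$ index, automatic transversality, and a compactness argument.

Our observation is that only the rank of the differential in each grading is needed, and that these ranks are forced. The model complex has one more generator in grading $2k$ than in grading $2k+1$, while its homology has dimension at most one in each grading. This leaves no freedom.

\subsection{Overview of embedded contact homology}\label{ss:overview}

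All contact forms below live on $S^3$ and define the cooriented contact structure $\xi_{std}$. Coefficients are in $\Z/2$. For nondegenerate $\lambda$ and a generic compatible almost complex structure, the complex $ECC_*(\lambda)$ is generated by the \emph{admissible Reeb currents} $\alpha=\prod\alpha_i^{m_i}$. Here the $\alpha_i$ are distinct embedded Reeb orbits, and $m_i=1$ if $\alpha_i$ is hyperbolic. We write $\A$ for action, $\ell$ for linking number, $\slk$ for self-linking number, and $\rot$ for the rotation number of an orbit in its Seifert framing. The proof uses the following four general facts.

\begin{enumerate}[(E1)]
\item \emph{Grading} \cite[\S4]{HuMAC}. With $\theta_i=\rot(\alpha_i)$, the grading of $\alpha$ is
\begin{equation}\label{eq:I}
I(\alpha)=-\sum_i m_i\slk(\alpha_i)+\sum_{i\neq j}m_im_j\,\ell(\alpha_i,\alpha_j)+\sum_i\sum_{k=1}^{m_i}\bigl(\lfloor k\theta_i\rfloor+\lceil k\theta_i\rceil\bigr).
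\end{equation}

\item \emph{Total homology} \cite[\S3.7]{lecture}. The homology $ECH_*(S^3)$ does not depend on $\lambda$. It is $\Z/2$ in gradings $0,2,4,\dots$ and zero otherwise. On the boundary of an irrational ellipsoid the differential vanishes.

\item \emph{Action filtration} \cite[Thms.~1.3 and 1.9, \S5]{HT}. The generators of action less than $L$ span a subcomplex, with homology $ECH^L(\lambda)$. Inclusion induces $\iota_\lambda:ECH^L(\lambda)\to ECH(S^3)$. For nondegenerate forms $\lambda>\mu$ there are cobordism maps $ECH^L(\lambda)\to ECH^L(\mu)$, which respect composition and commute with the maps $\iota$. If $\mu=c\lambda$ for a constant $c<1$, the cobordism map is the inclusion induced map $ECH^L(\lambda)\to ECH^{L/c}(\lambda)=ECH^L(c\lambda)$.

\item \emph{Knot filtration} \cite[Lem.~5.1, Thm.~5.3]{HuMAC}. Let $b$ be an embedded elliptic orbit with irrational rotation number $\theta$. For $\alpha$ not containing $b$, put $\fb(b^B\alpha)=B\theta+\ell(\alpha,b)$. The generators with $\fb\le K$ span a subcomplex. Its homology $ECH_*^{\fb\le K}(S^3,\xi_{std},b,\theta)$, and the induced map to $ECH(S^3)$, depend only on the transverse knot $b$ and the numbers $\theta$ and $K$.
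\end{enumerate}

For a rational rotation number $\theta$, the group is defined in \cite[\S1.2]{NW1} as a direct limit. One starts from a degenerate form in which $b$ has rotation number $\theta$, and chooses a \emph{knot admissible family} $\lambda_\tau$ decreasing to it as $\tau\downarrow0$. This means that $b$ is an elliptic orbit of $\lambda_\tau$ with rotation number decreasing to $\theta$, and that for almost all $\tau$ the form $\lambda_\tau$ is nondegenerate up to an action $L(\tau)\uparrow\infty$ which is not the action of a Reeb current. One then takes the limit of the homologies of the subcomplexes with $\A<L(\tau)$ and $\fb\le K$. The connecting maps are cobordism maps, and they commute with the maps to $ECH(S^3)$. In the condition $\fb\le K$ we use the limiting rotation number $\theta$; see Remark \ref{rem:endpoint}.

\subsection{The knot filtration of $T(p,q)$}

Fix relatively prime integers $p,q\ge1$, and let
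\[
b=T(p,q)=\{(z_1,z_2)\in S^3\mid z_1^p+z_2^q=0\}
\]
be the standard transverse positive torus knot. Let $N_0\le N_1\le\cdots$ be the numbers $pm+qn$, for $m,n\in\Z_{\geq0}$, listed with multiplicity. As in \cite{NW2}, let $\$N_k$ be the number of $j\le k$ with $N_j=N_k$.

\begin{theorem}\label{thm:main}
\begin{enumerate}[{\em (i)}]
\item For every $K\in\R$,
\[
ECH_*^{\fb\le K}(S^3,\xi_{std},b,pq)=\begin{cases}\Z/2& *=2k\text{ and }K\ge N_k,\\ 0&\text{otherwise.}\end{cases}
\]
\item For every irrational $\delta>0$ and every $K<pq\lceil1/\delta\rceil$,
\[
ECH_*^{\fb\le K}(S^3,\xi_{std},b,pq+\delta)=\begin{cases}\Z/2& *=2k\text{ and }K\ge N_k+\delta(\$N_k-1),\\ 0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
In both cases the map to $ECH(S^3)$ is injective.
\end{theorem}

\begin{remark}
In \cite{NW2}, part (ii) is stated for small $\delta$, with the grading and $K$ below unspecified thresholds inversely proportional to $\delta$. Here the grading is unrestricted, and the condition on $K$ amounts to $\delta\lfloor K/pq\rfloor<1$. According to \cite[\S6.3]{NW2}, Hutchings suggested that this range might be reached by toric methods, given a combinatorial description of the differential.
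\end{remark}

The proof runs as follows.

\subsubsection*{\S\ref{s:model}: The model contact form}
We perturb the ellipsoid $E(p,q)$ so that $b$ has rotation number $pq+\delta$, and so that all but four embedded orbits have large action and large linking number with $b$.

\subsubsection*{\S\ref{s:index}: The ECH index}
A lattice point count shows that the generators in gradings $2k$ and $2k+1$ all have filtration $N_k+\delta(\$N_k-1)$, and that there is one more of the former than of the latter.

\subsubsection*{\S\ref{s:complex}: The chain complex}
The homology of the model complex injects into $ECH(S^3)$, because the cobordism map for a small rescaling factors through an irrational ellipsoid. Linear algebra then splits the complex and proves Theorem \ref{thm:main}.

\subsection{Applications to Reeb dynamics}

The \emph{linking spectrum} $\clink(b,\theta)$ is the infimum of those $K$ for which the generator of $ECH_{2k}(S^3)$ comes from $ECH^{\fb\le K}_{2k}$. In \cite{NW2}, Theorem \ref{thm:main} supplies a lower bound on $\clink$, and with it an action-linking bound for Reeb flows. A variant of our model gives the exact asymptotics of $\clink$, which are conjectured for all transverse knots in \cite[\S1.2]{NW2}. The next two results are proved in \S\ref{s:dynamics}, and play no part in the proof of Theorem \ref{thm:main}.

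\begin{theorem}\label{thm:weyl}
For $b=T(p,q)$ and every irrational $\theta>0$, we have $\displaystyle\lim_{k\to\infty}\frac{\clink(b,\theta)^2}{2k}=\theta$.
\end{theorem}

\begin{corollary}\label{cor:linking}
Let $\lambda$ be a contact form of volume $V$, possibly degenerate. Suppose that $b=T(p,q)$ is an elliptic Reeb orbit with action $1$ and irrational rotation number $\theta>0$. If $V<1/\theta$, then
\[
\inf\left\{\frac{\A(\gamma)}{\ell(\gamma,b)}\ \middle|\ \gamma\ne b\text{ an embedded Reeb orbit},\ \ell(\gamma,b)>0\right\}\le\sqrt{\frac V\theta}.
\]
\end{corollary}

For $\theta>pq$, Nelson and Weiler obtain the weaker bound $\sqrt{V/pq}$ under the stronger hypothesis $V<pq/\theta^2$. Their theorem on the Calabi invariant is deduced from that bound by a suspension construction, which we do not revisit.

\subsubsection*{Related results}

The closest earlier work is \cite{NW2}. We take from it the perturbation with four critical fibers and the notion of degree. That paper also uses the known group $ECH_*(S^3)$, to exclude further differentials once the cylinders have been counted; we use it in place of the count. The lattice point count in \S\ref{s:index} is the familiar one for ellipsoids \cite{lecture,HuMAC}, and a version of it appears in \cite[\S5]{NW2}. Lemma \ref{lem:inj} is an instance of the standard interleaving argument for action filtered theories. The passage from Theorem \ref{thm:weyl} to Corollary \ref{cor:linking} follows Hutchings' argument for the unknot \cite{HuMAC}. More recently, Hutchings \cite{HuFreq} has proved action-intersection bounds for Reeb flows with a suitable symplectic spanning surface, and mean action bounds for surfaces of any genus. Corollary \ref{cor:linking} does not assume such a surface.

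\section{Reeb dynamics near the $T(p,q)$ fibration}\label{s:model}

In \S\ref{ss:invariant} we collect formulas for contact forms invariant under the Seifert flow. In \S\ref{ss:model} we use them to build the model.

\subsection{Invariant contact forms}\label{ss:invariant}

Let $\lambda_{p,q}$ be the Liouville form on the ellipsoid $\pi|z_1|^2/p+\pi|z_2|^2/q=1$, carried to $S^3$ by radial projection. Its volume is $pq$, and its Reeb field $R$ has flow
\[
(z_1,z_2)\mapsto(e^{2\pi it/p}z_1,\,e^{2\pi it/q}z_2).
\]
The orbits $x=\{z_2=0\}$ and $y=\{z_1=0\}$ have actions $p$ and $q$, and rotation numbers $p/q$ and $q/p$. Every other orbit, including $b$, is a $(p,q)$ torus knot with action and rotation number $pq$; we call these \emph{regular fibers}. For distinct regular fibers $\gamma,\gamma'$, we have the standard values
\begin{equation}\label{eq:links}
\begin{gathered}
\ell(x,y)=1,\qquad \ell(x,\gamma)=p,\qquad \ell(y,\gamma)=q,\qquad \ell(\gamma,\gamma')=pq,\\
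\slk(x)=\slk(y)=-1,\qquad \slk(\gamma)=pq-p-q.
\end{gathered}
\end{equation}

The orbit space $\Sigma$ is a sphere with cone points at $x$ and $y$, and $d\lambda_{p,q}$ descends to an area form of total area $1$. We identify functions on $\Sigma$ with invariant functions on $S^3$. A \emph{Darboux disk} is an area preserving embedding of a closed round disk into $\Sigma\setminus\{x,y\}$, centered at $b$. By Moser's theorem, there are Darboux disks of every area less than $1$. Over such a disk $D$ we can choose coordinates in which
\[
\lambda_{p,q}=dt+s\,d\phi,\qquad t\in\R/pq\Z,\quad \phi\in\R/\Z.
\]
Here $(s,\phi)$ are polar coordinates on $D$, with $s$ the enclosed area, so that $b=\{s=0\}$.

\begin{lemma}\label{lem:theta}
Given $D$, there is a closed one-form $\vartheta$ on $S^3\setminus b$ such that $\vartheta(R)=1$, $\vartheta=dt+d\phi$ over $D$, and $\int_\gamma\vartheta=\ell(\gamma,b)$ for every loop $\gamma$.
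\end{lemma}

\begin{proof}
The flow multiplies $z_1^p+z_2^q$ by $e^{2\pi it}$, so $\frac1{2\pi}d\arg(z_1^p+z_2^q)$ has the first and third properties. Over a slightly larger punctured disk, it has the same periods and the same value on $R$ as $dt+d\phi$. The difference is therefore $du$ for an invariant function $u$. Subtract the differential of a cutoff of $u$.
\end{proof}

For a function $g$ on $\Sigma$, define $X_g\in\xi_{std}$ by $d\lambda_{p,q}(X_g,\cdot)=-dg$. If $g>0$, the Reeb field of $\lambda_{p,q}/g$ is
\[
R_g=gR+X_g,
\]
which projects to the Hamiltonian vector field of $g$ on $\Sigma$. On a Darboux disk where $g=g(s)$, this becomes
\begin{equation}\label{eq:local}
R_g=(g-sg')\,\partial_t+g'\,\partial_\phi,\qquad \vartheta(R_g)=g+(1-s)g'.
\end{equation}
The framing of $b$ by nearby fibers has linking number $pq$. Hence $b$ is an elliptic orbit of $R_g$ with
\begin{equation}\label{eq:rotb}
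\A(b)=\frac{pq}{g(0)},\qquad \rot(b)=pq+pq\,\frac{g'(0)}{g(0)}.
\end{equation}

\subsection{The model contact form}\label{ss:model}

Until the end of \S\ref{ss:differential}, fix an irrational $\delta>0$ and an integer $d$ with $0\le d<pq\lceil1/\delta\rceil$. Note that
\begin{equation}\label{eq:range}
\delta\lfloor d/pq\rfloor<1.
\end{equation}

\begin{proposition}\label{prop:model}
For all sufficiently small $\ve>0$, there is a nondegenerate contact form $\lambda=(1+O(\ve))\lambda_{p,q}$ with the following properties.
\begin{enumerate}[{\em (i)}]
\item The knot $b$ is an elliptic orbit with $\rot(b)=pq+\delta$. There are also embedded orbits $x,y,h$, which are small perturbations of the fibers $x,y$ and of a regular fiber other than $b$. The orbits $x,y$ are elliptic, $h$ is hyperbolic, and
\[
\rot(x)=\frac pq-\eta_x,\qquad \rot(y)=\frac qp-\eta_y,\qquad \rot(h)=pq,
\]
where $\eta_x,\eta_y$ are positive and $O(\ve)$. The actions of $x,y,h,b$ are within $O(\ve)$ of $p,q,pq,pq$.
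\item Every other embedded orbit $\gamma$ has $\A(\gamma)>d+\frac34$ and $\ell(\gamma,b)\ge d+1$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: A Morse function.} The function $(|z_1|^2-|z_1(b)|^2)^2$ on $\Sigma$ has nondegenerate maxima at $x$ and $y$, a circle of minima through $b$, and no other critical points. Perturb it near this circle to get a Morse function $G$ in which the circle is replaced by a minimum at $b$ and a saddle $h$. By the Morse lemma we may assume that $G\ge0$, and that some sublevel set of $G$ is a Darboux disk $D$ on which $G=s$.

The periods of the nonconstant Hamiltonian trajectories of $G$ on $\Sigma$ have a lower bound $T_0>0$. Indeed, they vary continuously, have positive limits at the extrema, and tend to infinity at the level of the saddle.

\medskip
\noindent\textbf{Step 2: The four orbits.} Take $\ve\le\delta/pq$, smaller than the area of $D$. Choose a smooth concave function $\chi$ on $[0,\infty)$ with
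\[
\chi(0)=0,\qquad \chi'(0)=\delta/pq,\qquad \chi'=\ve\ \text{ on }[\ve,\infty).
\]
Put $g=1+\chi(G)$. Then $1\le g\le1+O(\ve)$, and \eqref{eq:rotb} gives $\rot(b)=pq+\delta$ for the form $\lambda_{p,q}/g$.

Along each of the fibers $x,y,h$, the transverse linearized return map of $R_g$ is the product of two commuting maps. One is the return map of $R$, and the other comes from the linearized Hamiltonian flow of $\ve G$. The second is a negative rotation by $O(\ve)$ at the maxima $x,y$, and is hyperbolic and close to the identity at the saddle $h$. This gives (i) for $\lambda_{p,q}/g$.

\medskip
\noindent\textbf{Step 3: The remaining orbits.} Any other embedded orbit $\gamma$ projects to a nonconstant trajectory in a level set of $G$. If $G\ge\ve$ on $\gamma$, then $\A(\gamma)\ge T_0/\ve$. Otherwise $\gamma$ lies on a torus where $s$ is a constant in $(0,\ve)$, and it winds $i\ge1$ times in the $\phi$ direction and $j\geq1$ times in the $t$ direction. Concavity gives $g-sg'\ge1$ and $g'\le\delta/pq$. By \eqref{eq:local},
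\[
\frac ij=\frac{pq\,g'}{g-sg'}\le\delta,\qquad\text{so}\qquad \A(\gamma)=\frac{j\,pq}{g-sg'}\ge\frac{pq\lceil1/\delta\rceil}{g}\ge d+1-O(\ve).
\]
In both cases $\A(\gamma)>d+\frac45$ once $\ve$ is small.

By \eqref{eq:local} we have $\vartheta(R_g)\ge1$ over $D$. Elsewhere $R_g=gR+\ve X_G$, and $\vartheta(X_G)$ is bounded. Therefore
\begin{equation}\label{eq:transverse}
\vartheta(R_g)\ge1-O(\ve)\quad\text{on }S^3\setminus b.
\end{equation}

\medskip
\noindent\textbf{Step 4: Nondegeneracy.} All covers of $b$ are nondegenerate. The usual transversality argument thus gives a nondegenerate form $\lambda$ which is arbitrarily $C^\infty$ close to $\lambda_{p,q}/g$ and agrees with it to second order along $b$. For small $\ve$, the orbits $x,y,h$ and all orbits of action at most $d+\frac45$ were already nondegenerate. So they persist, (i) still holds, and no new orbit of action at most $d+\frac34$ appears.

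The change in the Reeb field is $C^1$ small and vanishes on $b$, while $|\vartheta|=O(1/\operatorname{dist}(\cdot,b))$. Hence the value of $\vartheta$ on the Reeb field changes by a uniformly small amount, and \eqref{eq:transverse} persists. Every embedded orbit $\gamma\neq x,y,h,b$ now satisfies
\[
\ell(\gamma,b)=\int_\gamma\vartheta\ge(1-O(\ve))\,\A(\gamma)>d,
\]
which completes the proof of (ii).
\end{proof}

Fix such a $\lambda$, with $\ve$ small. For a generator $\alpha=x^my^nh^Hb^B$, where $H\in\{0,1\}$, define the \emph{degree}
\[
\deg\alpha=pm+qn+pq(H+B).
\]
By \eqref{eq:links} and Proposition \ref{prop:model}(i),
\begin{equation}\label{eq:AF}
\A(\alpha)=(1+O(\ve))\deg\alpha,\qquad \fb(\alpha)=\deg\alpha+\delta B.
\end{equation}
Call a generator \emph{short} if it has this form and $\deg\alpha\le d$. In that case $\delta B<1$ by \eqref{eq:range}. Combining \eqref{eq:AF} with Proposition \ref{prop:model}(ii), we find:
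\begin{equation}\label{eq:gap}
\begin{array}{lll}
\text{short generators have}& \A<d+\frac14&\text{and}\quad \fb<d+1;\\[3pt]
\text{all other generators have}& \A>d+\frac34&\text{and}\quad \fb\ge d+1.
\end{array}
\end{equation}
So the short generators span a subcomplex $C_*$, which is a sublevel set of the action and of the knot filtration at the same time.

\section{The ECH index of short generators}\label{s:index}

We now sort the generators of $C_*$ by grading. For an integer $e$, let $\nu(e)$ be the number of $(u,v)\in\Z_{\ge0}^2$ with $pu+qv<e$, and let $\rho(e)$ be the number with $pu+qv=e$.

\begin{proposition}\label{prop:index}
A short generator $\alpha=x^my^nh^Hb^B$ of degree $e$ has $I(\alpha)=2\nu(e)+2B+H$.
\end{proposition}

\begin{proof}
Put $e_0=pm+qn$ and $r=H+B$, so that $e=e_0+rpq$. Divide the points counted by $\nu(e_0)$ into those with $u<m$ and $v<n$, those with $v\ge n$, and those with $u\ge m$. Counting the second group by columns and the third by rows gives
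\begin{equation}\label{eq:nu}
\nu(pm+qn)=mn+\sum_{i=1}^m\left\lceil\frac{ip}q\right\rceil+\sum_{j=1}^n\left\lceil\frac{jq}p\right\rceil.
\end{equation}
For $\ve$ small and $1\le i\le d$, we have $\lfloor i\rot(x)\rfloor+\lceil i\rot(x)\rceil=2\lceil ip/q\rceil-1$, and similarly for $y$. So \eqref{eq:I} and \eqref{eq:links} give $I(x^my^n)=2\nu(e_0)$.

Since $\delta B<1$, we have $\lfloor i\rot(b)\rfloor+\lceil i\rot(b)\rceil=2ipq+1$ for $1\le i\le B$. The terms of \eqref{eq:I} that involve $h$ or $b$ therefore add up to
\begin{multline*}
-r(pq-p-q)+2re_0+2pqHB+2pqH+\sum_{i=1}^B(2ipq+1)\\
=\bigl(2re_0+pqr^2+(p+q-1)r\bigr)+2B+H,
\end{multline*}
where we used $H^2=H$. It remains to identify the expression in parentheses with $2\nu(e)-2\nu(e_0)$. Apply \eqref{eq:nu} with $m+rq$ in place of $m$. As $i$ runs over $q$ consecutive integers, $\lceil ip/q\rceil-ip/q$ takes each of the values $0,\frac1q,\dots,\frac{q-1}q$ once. Hence
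\[
2\nu(e)-2\nu(e_0)=2rqn+rp(2m+rq+1)+r(q-1)=2re_0+pqr^2+(p+q-1)r.\qedhere
\]
\end{proof}

Write $M_k=N_k+\delta(\$N_k-1)$.

\begin{corollary}\label{cor:count}
If $N_k\le d$, then $\dim C_{2k}=\dim C_{2k+1}+1$, and every generator of $C_{2k}\oplus C_{2k+1}$ has $\fb=M_k$. In all other gradings $C_*=0$.
\end{corollary}

\begin{proof}
If $pu+qv=e$ has nonnegative solutions, exactly one of them has $u<q$. Subtracting $q$ from $u$ matches the others with the solutions for $e-pq$. Thus $\rho(e-pq)=\max(\rho(e)-1,0)$. It follows that the number of generators of degree $e$ with given exponents $H$ and $B$ is
\[
\rho\bigl(e-pq(H+B)\bigr)=\max\bigl(\rho(e)-B-H,\,0\bigr).
\]
In particular, only $B<\rho(e)$ occurs. Each $k\ge0$ can be written uniquely as $\nu(e)+B$ with $0\le B<\rho(e)$, namely with $e=N_k$ and $B=\$N_k-1$. For these values, Proposition \ref{prop:index} gives $\dim C_{2k}=\rho(e)-B$ and $\dim C_{2k+1}=\rho(e)-B-1$, provided $e\le d$. By \eqref{eq:AF}, these generators have $\fb=e+\delta B=M_k$.
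\end{proof}

For example, when $(p,q)=(3,4)$, the generators of degree $12$ are $x^4$ and $y^3$ in grading $18$, then $h$ in grading $19$, and $b$ in grading $20$.

\section{The ECH chain complex}\label{s:complex}

In \S\ref{ss:ellipsoid} we bound the homology of $C_*$ from above. In \S\ref{ss:differential} we see that this bound determines the ranks of the differential, and in \S\ref{ss:proof} we read off the knot filtration.

\subsection{Comparison with an irrational ellipsoid}\label{ss:ellipsoid}

\begin{lemma}\label{lem:inj}
The inclusion induced map $H_*(C)\to ECH_*(S^3)$ is injective.
\end{lemma}

\begin{proof}
Let $L=d+\frac14$ and $c=(d+\frac14)/(d+\frac34)$. By \eqref{eq:gap}, $H_*(C)=ECH^L(\lambda)=ECH^{L/c}(\lambda)$. Since $c$ does not depend on $\ve$, we have $c\lambda<\sqrt c\,\lambda_{p,q}<\lambda$ for small $\ve$. Perturbing the axes of the middle ellipsoid gives an irrational ellipsoid form $\mu$ with $c\lambda<\mu<\lambda$. By (E3), the composition of cobordism maps
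\[
ECH^L(\lambda)\xrightarrow{\ \Phi\ }ECH^L(\mu)\longrightarrow ECH^L(c\lambda)=ECH^{L/c}(\lambda)
\]
is the identity of $H_*(C)$, so $\Phi$ is injective. The map $\iota_\mu$ is injective because the differential of $\mu$ vanishes. Hence $\iota_\lambda=\iota_\mu\circ\Phi$ is injective.
\end{proof}

\subsection{The ranks of the differential}\label{ss:differential}

\begin{proposition}\label{prop:split}
The differential vanishes on $C_{2k}$ and is injective on $C_{2k+1}$. Thus $C_*$ is the direct sum, over all $k$ with $N_k\le d$, of the two-term complexes
\[
C(k)=\bigl(C_{2k+1}\xrightarrow{\ \partial\ }C_{2k}\bigr).
\]
The homology of $C(k)$ is $\Z/2$, in grading $2k$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:inj} and (E2), $\dim H_{2k}(C)\le1$. We argue by induction on $k$. Suppose that $N_k\le d$ and that $\partial$ vanishes on $C_{2k}$, as it does for $k=0$. By Corollary \ref{cor:count},
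\[
1\ge\dim H_{2k}(C)=\dim C_{2k}-\operatorname{rank}\bigl(\partial|_{C_{2k+1}}\bigr)=1+\dim\ker\bigl(\partial|_{C_{2k+1}}\bigr).
\]
So $\partial$ is injective on $C_{2k+1}$, and $H_{2k}(C)=\Z/2$. Since $\partial^2=0$, it follows that $\partial$ vanishes on $C_{2k+2}$.
\end{proof}

\subsection{Computing the knot filtration}\label{ss:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given $K$, let $d=\max(\lfloor K\rfloor,0)$.

\medskip
\noindent\textbf{Step 1: Rotation number $pq+\delta$.} The hypothesis on $K$ says that $d<pq\lceil1/\delta\rceil$. By (E4) we may compute with the form $\lambda$ of Proposition \ref{prop:model}. By \eqref{eq:gap}, every generator with $\fb\le K$ is short. By Corollary \ref{cor:count}, the knot filtration has the constant value $M_k$ on $C(k)$. Also, $M_k\le K$ implies $N_k\le d$. So the subcomplex where $\fb\le K$ is exactly
\[
\bigoplus_{M_k\le K}C(k).
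\]
Proposition \ref{prop:split} now gives (ii). This subcomplex is a direct summand of $C_*$, so its homology injects into $ECH(S^3)$ by Lemma \ref{lem:inj}.

\medskip
\noindent\textbf{Step 2: Rotation number $pq$.} Fix a constant $A>\max G$, and for small $\tau>0$ let
\[
\lambda_\tau=\frac{1+\tau A}{1+\tau G}\,\lambda_{p,q}.
\]
These forms decrease to $\lambda_{p,q}$ as $\tau\downarrow0$, and $\rot(b)=pq(1+\tau)$. All embedded orbits other than $x,y,h,b$ have action at least $T_0/\tau$. The covers of these four orbits with action at most $\tau^{-1/2}$ are nondegenerate. So the $\lambda_\tau$ form a knot admissible family with $L(\tau)=\tau^{-1/2}$. In the direct limit we may restrict to irrational $\tau$.

Up to the constant factor $1+\tau A$, the form $\lambda_\tau$ is the form $\lambda_{p,q}/g$ in the proof of Proposition \ref{prop:model}, with $\delta=pq\tau$, $\ve=\tau$ and $\chi(s)=\tau s$. The $O(\ve)$ estimates there are uniform as $\tau\to0$, so all the preceding results apply for small $\tau$.

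With the limiting rotation number $pq$, the knot filtration of a generator of action less than $L(\tau)$ is its degree. For $K<0$ there are no generators with $\fb\le K$, so assume $K\ge0$. For small $\tau$, the subcomplex with $\A<L(\tau)$ and $\fb\le K$ is then spanned by the short generators, and its homology is $ECH^{d+1/4}(\lambda_\tau)$. A sufficiently small nondegenerate perturbation changes neither this group nor its map to $ECH(S^3)$ \cite[\S3]{HT}. By Lemma \ref{lem:inj} and Proposition \ref{prop:split}, that map is an isomorphism onto
\[
\bigoplus_{N_k\le K}ECH_{2k}(S^3).
\]
The connecting maps of the direct system commute with these isomorphisms, which proves (i).
\end{proof}

\begin{remark}\label{rem:endpoint}
One could instead impose $\fb\le K$ in the direct limit using the rotation number $pq(1+\tau)$ of $\lambda_\tau$. The same splitting computes that limit as well. The answer differs from (i) only when $K=N_k$ and $\$N_k\ge2$. In that case $M_k>K$ for every $\tau$, and the group in grading $2k$ vanishes. The convention of \S\ref{ss:overview} is thus the one under which the formula stated in \cite{NW2} holds at these endpoints. The linking spectrum does not depend on the choice.
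\end{remark}

\section{The linking spectrum and Reeb dynamics}\label{s:dynamics}

This section contains the proofs of Theorem \ref{thm:weyl} and Corollary \ref{cor:linking}. For nondegenerate $\lambda$, let $c_k(\lambda)$ be the infimum of those $L$ for which the generator of $ECH_{2k}(S^3)$ comes from $ECH^L(\lambda)$. These numbers extend $C^0$ continuously to all contact forms \cite{qech}, and they satisfy the Weyl law \cite[Thm.~1.3]{CHR}
\begin{equation}\label{eq:weyl}
\lim_{k\to\infty}\frac{c_k(\lambda)^2}{2k}=\vol(\lambda).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
We construct a form whose action and knot filtration nearly agree on all generators. Let $a=1-pq/\theta<1$, and take a Darboux disk $D$ of area $1-\ve$. Let $\beta(s)\in[0,1]$ be a smooth cutoff which equals $1$ for $s\le1-3\ve$, vanishes for $s\ge1-2\ve$, and has $|\beta'|\le2/\ve$. Put
\[
g=1-a\,\beta(s)(1-s)\ \text{ on }D,\qquad g=1\ \text{ elsewhere}.
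\]
Then $g>0$. By \eqref{eq:rotb}, the form $\lambda_{p,q}/g$ has $\A(b)=\rot(b)=\theta$. By \eqref{eq:local},
\[
\vartheta(R_g)=1-a\,\beta'(s)(1-s)^2=1+O(\ve)
\]
over $D$, and $\vartheta(R_g)=1$ elsewhere. The volume is
\[
pq\int_0^1\frac{ds}{(1-a+as)^2}+O(\ve)=\theta+O(\ve).
\]
Perturb to a nondegenerate form $\lambda$ as in Step 4 of Proposition \ref{prop:model}, which preserves these estimates. Then $\fb=(1+O(\ve))\A$ on every generator, so $\clink(b,\theta)=(1+O(\ve))\,c_k(\lambda)$ uniformly in $k$. Now apply \eqref{eq:weyl} and let $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:linking}]
We first claim that for each $k$ there is a Reeb current $\alpha$ with
\[
\A(\alpha)\le c_k(\lambda),\qquad \fb(\alpha)\ge\clink(b,\theta).
\]
If $\lambda$ is nondegenerate, represent the generator of $ECH_{2k}(S^3)$ by a cycle whose terms all have action at most $c_k(\lambda)$. By the definition of $\clink$, one of these terms satisfies the second inequality. In general, approximate $\lambda$ in $C^\infty$ by nondegenerate forms which agree with it to second order along $b$. The resulting currents have bounded action, so a subsequence converges to a Reeb current of $\lambda$. Since all covers of $b$ are nondegenerate, no other orbits converge to a cover of $b$. Hence $\fb$ is eventually constant along the subsequence, and the claim follows.

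Suppose that the corollary fails. Since $\sqrt{V/\theta}<1/\theta$, we can choose $\kappa$ with $\sqrt{V/\theta}<\kappa\le1/\theta$ such that $\A(\gamma)\ge\kappa\,\ell(\gamma,b)$ for all embedded orbits $\gamma\ne b$. We also have $\A(b)=1\ge\kappa\theta$, so $\A\ge\kappa\fb$ on all Reeb currents. The claim then gives $c_k(\lambda)\ge\kappa\,\clink(b,\theta)$ for every $k$. By \eqref{eq:weyl} and Theorem \ref{thm:weyl}, $V\ge\kappa^2\theta$, contradicting the choice of $\kappa$.
\end{proof}

\end{document}
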